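\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\s}{\mathbf{s}}

\title{Johnson-Levine homomorphisms and trisections of smooth 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A trisection describes a closed oriented smooth $4$-manifold by three handlebodies with a common boundary. P. Lambert-Cole showed that two $4$-manifolds without $1$- and $3$-handles, and with isomorphic intersection forms, differ by regluing one handlebody by an element of the Johnson kernel. We remove the assumption on handles, and we replace the Johnson kernel by any term of the lower central series of the Torelli group, hence by any term of the Johnson filtration. The result holds for manifolds with trivial first homology and isomorphic intersection forms, and for smoothly $s$-cobordant manifolds with arbitrary fundamental group. By comparing the Johnson-Levine homomorphisms of the three handlebodies we also prove, with no stabilization, that the pronilpotent completion of a group trisection is determined by its type and its intersection form when the first homology vanishes. Thus neither nilpotent quotients nor finite type invariants of trisections detect exotic smooth structures on simply connected $4$-manifolds.
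\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed connected oriented smooth $4$-manifold. D. Gay and R. Kirby \cite{GK} proved that $X$ admits a \emph{trisection}, which presents it by three handlebodies bounded by the same surface. A. Abrams, D. Gay and R. Kirby \cite{AGK} observed that the smooth structure of $X$ is then encoded by three normal subgroups of the surface group, and they translated the smooth Poincar\'e conjecture into a statement about these \emph{group trisections}. One may therefore try to study smooth structures through the nilpotent quotients of the surface group, or through the corresponding filtration of the mapping class group. This is the \emph{Johnson filtration}, whose first two terms are the Torelli group $\I$ and the Johnson kernel.

In dimension three this approach does give invariants. S. Morita \cite{Mor} proved that every homology sphere is obtained from a Heegaard splitting of $S^3$ by regluing with an element of the Johnson kernel. W. Pitsch \cite{Pit} and Q. Faes \cite{Fae} extended this to the third and fourth terms of the filtration, but W. Pitsch and R. Riba \cite{PR} showed that it fails for the fifth. Regluing by the $k$-th term of the lower central series of $\I$ gives the finer $Y_k$-equivalence of M. Goussarov \cite{Gou} and K. Habiro \cite{Hab}, which is obstructed by finite type invariants.

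In dimension four, P. Feller, M. Klug, T. Schirmer and D. Zemke \cite{FKSZ} computed the intersection form from the homology of a trisection. P. Lambert-Cole \cite{LC} then proved an analogue of Morita's theorem: if two $4$-manifolds have handle decompositions without $1$- and $3$-handles and have isomorphic intersection forms, then they have trisections which differ by an element of the Johnson kernel. This leaves open whether some deeper term of the filtration distinguishes smooth structures, as it distinguishes homology spheres. To our knowledge, nothing was known beyond the second term.

On the other hand, J. Levine \cite{Lev1,Lev2} attached to a handlebody a version of the Johnson filtration and of the Johnson homomorphisms. A. Vera \cite{Ver} compared it with the classical one, for homology cobordisms, by an induction on the degree. At each step the discrepancy is an element of a module of trees. It is realized, by iterated Bing doubling, by a cobordism which the handlebody does not see, and correcting by this cobordism pushes the discrepancy one degree further. In Section \ref{sec:nilpotent} we apply this idea to three handlebodies at once.

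Our first result is Theorem \ref{thm:nilpotent}: two trisections of the same type, of manifolds with trivial first homology and isomorphic intersection forms, have isomorphic pronilpotent completions. In particular, the pronilpotent version of the group-theoretic Poincar\'e conjecture is true, even without stabilization. Our main result is Theorem \ref{thm:main}, which concerns actual mapping classes. Suppose that $X$ and $X'$ have trivial first homology and isomorphic intersection forms, or that they are smoothly $s$-cobordant. Then, for every $k$, they have trisections which differ by an element of the $k$-th term of the lower central series of $\I$. This answers the above question in the negative, with no assumption on handles. It follows that finite type invariants of trisections cannot detect exotic simply connected $4$-manifolds. A result in the same spirit, for semisimple field theories, is due to D. Reutter \cite{Reu}.

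The proof of the main result proceeds geometrically, by adding one stage at a time to a grope. Several ingredients of this proof are classical. The use of the middle level of a cobordism goes back to C. T. C. Wall \cite{Wall2}, and it also underlies the cork theorem \cite{CFHS,Mat}. The replacement of Whitney disks by towers and gropes is due to A. Casson \cite{Cas} and to M. Freedman and F. Quinn \cite{FQ}. The passage from gropes to claspers is due to J. Conant and P. Teichner \cite{CT}.

The paper is arranged in the following way. Section \ref{sec:johnson} collects what we need about the Johnson and Johnson-Levine homomorphisms and about the $Y_k$-equivalence. Section \ref{sec:trisections} treats the homology of trisections and their relation to framed links. The classification of pronilpotent completions is carried out in Section \ref{sec:nilpotent}, and the main result is proved in Section \ref{sec:torelli}.

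\medskip

\noindent\textbf{Notation.} We write $G=\Gamma_1G\supseteq\Gamma_2G\supseteq\cdots$ for the lower central series of a group $G$. Manifolds are smooth and oriented, and diffeomorphisms preserve orientations. Homology has integer coefficients unless others are indicated. The letter $\nu$ denotes a regular neighborhood. A \emph{$1$-handlebody} (respectively, a \emph{$2$-handlebody}) is a $4$-manifold built from one $0$-handle and handles of index $1$ (respectively, of index $1$ and $2$).

\section{Johnson and Johnson-Levine homomorphisms}\label{sec:johnson}

Let $\overline\Sigma$ be a closed connected surface of genus $g$, and let $\Sigma$ be the complement of an open disk $D$ in it. Put $\pi=\pi_1(\Sigma)$, with base point on $\partial\Sigma$, and $H=H_1(\Sigma)$, with intersection form $\omega$. We denote by $\mathcal M$ the mapping class group of $\Sigma$ relative to the boundary, and by $\I=\I(\Sigma)$ its Torelli group.

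\subsection{Homology cobordisms}

Let $\C$ be the monoid of homology cobordisms of $\Sigma$; it contains $\mathcal M$. By Stallings' theorem there are compatible homomorphisms
$$\rho_k:\C\longrightarrow\operatorname{Aut}(\pi/\Gamma_{k+1}\pi),$$
which extend the action of $\mathcal M$ and fix the class of $\partial\Sigma$. Their kernels $J_k\C$ form the \emph{Johnson filtration}. We have $\Gamma_k\I\subseteq J_k\C$.

For a finitely generated free abelian group $U$, let $\Lie(U)$ be the free Lie ring on $U$ and set
$$D_k(U)=\ker\big([\ ,\ ]:U\otimes\Lie_{k+1}(U)\longrightarrow\Lie_{k+2}(U)\big).$$
This is a functor of $U$. The action of $J_k\C$ on $\pi/\Gamma_{k+2}\pi$ defines the \emph{Johnson homomorphism} $\tau_k:J_k\C\to D_k(H)$.

\begin{theorem}[S. Garoufalidis, J. Levine \cite{GL}]\label{thm:GL}
The map $\tau_k:J_k\C\to D_k(H)$ is onto for all $k\geq1$.
\end{theorem}

\subsection{The Lagrangian version}

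Let $V$ be a handlebody bounded by $\overline\Sigma$. Denote by $\A\subseteq\pi$ and $A\subseteq H$ the kernels of the maps induced by $\Sigma\subseteq V$. The group $\pi/\A$ is free, $A$ is Lagrangian, and $\omega$ identifies $H/A$ with $A^*$.

The $k$-th term $J_k^V\C$ of the \emph{Johnson-Levine filtration} consists of those $M\in\C$ for which $\rho_1(M)$ is the identity on $A$ and $\rho_k(M)$ maps the image of $\A$ into itself. For such an $M$, the \emph{Johnson-Levine homomorphism}
$$\tau_k^V(M)\in\operatorname{Hom}\big(A,\Lie_{k+1}(H/A)\big)=(H/A)\otimes\Lie_{k+1}(H/A)$$
sends $a\in A$ to the class of $\rho_{k+1}(M)(\alpha)$ in $\Gamma_{k+1}(\pi/\A)/\Gamma_{k+2}(\pi/\A)$, where $\alpha\in\A$ is any lift of $a$. The following facts are in \cite[Section 3.3 and Proposition 4.2]{Ver}; see also \cite{Lev1}.

\begin{proposition}\label{prop:JL}
The set $J_k^V\C$ is a submonoid containing $J_k\C$, and $\tau_k^V:J_k^V\C\to D_k(H/A)$ is a homomorphism with kernel $J_{k+1}^V\C$. On $J_k\C$ it is the composition of $\tau_k$ with $D_k(H)\to D_k(H/A)$.
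\end{proposition}

\subsection{The \texorpdfstring{$Y_k$}{Yk}-equivalence relation}

By a \emph{pair} $(N,L)$ we mean a compact connected $3$-manifold with a framed link in its interior, up to diffeomorphisms fixing $\partial N$. The \emph{$Y_k$-equivalence} of pairs is generated by surgeries along connected graph claspers with $k$ trivalent vertices in $N\setminus L$, see \cite{Hab}. A \emph{$k$-twist} consists in cutting $N$ along a compact connected oriented surface $S\subseteq N\setminus L$ with one boundary component, and regluing by an element of $\Gamma_k\I(S)$.

\begin{theorem}[K. Habiro \cite{Hab}, G. Massuyeau \cite{Mas}]\label{thm:twist}
The $Y_k$-equivalence is generated by $k$-twists.
\end{theorem}

A surface with non-empty boundary shrinks into a neighborhood of a graph. So the surface of a twist can be isotoped off any given graph, and in particular off the surface of a previous twist. Two twists along disjoint surfaces are a single twist along a band sum of these surfaces. Moreover, the inverse of a $k$-twist is a $k$-twist. Hence two $Y_k$-equivalent pairs differ by a single $k$-twist.

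\section{Trisections}\label{sec:trisections}

\subsection{Heegaard triples}

A \emph{Heegaard triple} consists of three handlebodies $V_1,V_2,V_3$ bounded by $\overline\Sigma$. It is a \emph{trisection} if each $V_i\cup V_j$ is a connected sum of some number $n_{ij}\geq0$ of copies of $S^1\times S^2$. Its \emph{type} is then $(g;n_{12},n_{13},n_{23})$. Filling each $V_i\cup V_j$ with a $1$-handlebody gives a closed $4$-manifold, which is well defined by \cite{LP}. A \emph{stabilization} is an iterated connected sum, performed in $D$, with genus one trisections of $S^4$. Every closed connected $4$-manifold has a trisection, and any two have a common stabilization \cite{GK}.

We write $\A_i$ and $A_i$ for the kernels associated with $V_i$. The \emph{group trisection} of \cite{AGK} is the diagram formed by $\pi_1(\overline\Sigma)$ and its quotients by the products of the $\A_i$. For $f\in\mathcal M$, let $fV_3$ be the handlebody $V_3$ reglued by $f$; its kernel is $f(\A_3)$. Notice that $(V_1,V_2,fV_3)$ need not be a trisection.

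\subsection{The three Lagrangians}

For a trisection of $X$ we have $H_1(X)=H/(A_1+A_2+A_3)$. If this group vanishes, then by \cite{FKSZ} the intersection form of $X$ is, up to a universal sign,
\begin{equation}\label{eq:form}
(x,y)\longmapsto\omega(x_1,y)\qquad\text{on}\qquad\frac{A_3\cap(A_1+A_2)}{(A_3\cap A_1)+(A_3\cap A_2)},
\end{equation}
where $x=x_1+x_2$ with $x_1\in A_1$ and $x_2\in A_2$.

\begin{lemma}\label{lem:symplectic}
If $H_1(X)=0$, then the type of the trisection and the intersection form of $X$ determine $(H,\omega;A_1,A_2,A_3)$ up to isomorphism.
\end{lemma}

\begin{proof}
The group $H/(A_1+A_2)=H_1(V_1\cup V_2)$ is free of rank $n_{12}$, so $\omega$ identifies it with the dual of $\ell=A_1\cap A_2$. Since $A_3$ maps onto it, some subgroup $\ell'\subseteq A_3$ is in perfect duality with $\ell$. Thus $E=\ell\oplus\ell'$ is unimodular and $H=E\oplus E^\perp$. Each $A_i$ contains a Lagrangian of $E$, namely $\ell$ or $\ell'$, so it is the direct sum of this Lagrangian and of $A_i\cap E^\perp$. The triple $(\ell,\ell,\ell')$ in $E$ depends only on $n_{12}$, and the triple in $E^\perp$ has type $(g-n_{12};0,n_{13},n_{23})$.

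Do the same for the two other pairs of indices. The summands which we split off contribute nothing to (\ref{eq:form}), and three pairwise complementary Lagrangians remain. Then $A_2\cong A_1^*$ and $A_3$ is the graph of a unimodular symmetric form on $A_1$. This form determines the triple, and it is the form (\ref{eq:form}) up to a universal sign.
\end{proof}

\subsection{Presentations by framed links}

A $2$-handlebody determines a pair $(N,L)$, where $N$ is the boundary of the union of its $0$- and $1$-handles and $L$ is the attaching link of its $2$-handles. We call $(N,L)$ a \emph{presentation} of a closed manifold $X$ if $X$ is obtained from this $2$-handlebody by adding $3$-handles and one $4$-handle.

To \emph{stabilize} a pair is to take its connected sum with $(S^1\times S^2,S^1\times\{\mathrm{pt}\})$ or with the $0$-framed unknot in $S^3$. Two pairs are \emph{stably equivalent} if, after stabilizing both, they are related by handle slides among the components of the link. This is an equivalence relation, since stabilizations commute with each other and with slides. Slides and stabilizations take a presentation of $X$ to a presentation of $X$.

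\begin{lemma}\label{lem:cerf}
Diffeomorphic $2$-handlebodies have stably equivalent pairs.
\end{lemma}

\begin{proof}
By Cerf theory, two handle decompositions with one $0$-handle and no $4$-handle of a connected $4$-manifold with non-empty boundary are related by isotopies, handle slides, and births and deaths of cancelling pairs of indices $(1,2)$ and $(2,3)$; see \cite{Kir} and \cite[Theorem 4.2.12]{GS}. Follow the pair determined by the handles of index at most $2$. Isotopies and slides of $1$- or $3$-handles do not change it up to diffeomorphism. A slide of $2$-handles is a slide of the link, and the two kinds of births are the two stabilizations.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that presentations of $X$ and $X'$ are $Y_k$-equivalent to the pairs of two diffeomorphic $2$-handlebodies $Z$ and $Z'$, respectively. Then $X$ and $X'$ have trisections $(V_1,V_2,V_3)$ and $(V_1,V_2,fV_3)$ with $f\in\Gamma_k\I$.
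\end{proposition}

\begin{proof}
Stabilizations preserve $Y_k$-equivalence. So by Lemma \ref{lem:cerf} we may assume that the pairs of $Z$ and $Z'$ are related by slides. The presentation of $X$ is obtained from the pair of $Z$ by a $k$-twist. Given a slide of the pair of $Z$, isotope the surface of the twist off the band of the slide. The slide and the twist then have disjoint supports, so the twist takes the new pair to a slide of the presentation of $X$. Repeating this, we find presentations $(N,L)$ of $X$ and $(N',L')$ of $X'$ which are $Y_k$-equivalent. They differ by a $k$-twist along a surface $S\subseteq N\setminus L$.

We now follow the construction of trisections in \cite{GK}. A one-sided collar of $S$ is a handlebody. Join it to the components of $\nu L$ by tubes, and add further $1$-handles until the complement is a handlebody, keeping all feet away from $S$. This gives a Heegaard splitting $N=V_1\cup V_3$ whose surface contains $S$, and in which $V_1$ is the boundary connected sum of the solid tori $\nu L$ and of a handlebody. Hence surgery along $L$ turns $V_1$ into a handlebody $V_2$.

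The $2$-handles along $L$ cancel $1$-handles of $V_1\times[0,1]$, so their union with $V_1\times[0,1]$ is a $1$-handlebody bounded by $V_1\cup V_2$. The handles of $X$ of index at most $1$ form a $1$-handlebody bounded by $V_1\cup V_3$. Those of index at least $3$ form one bounded by $V_2\cup V_3$. Therefore $(V_1,V_2,V_3)$ is a trisection of $X$.

The twist changes neither $V_1$ nor the link in it, and it reglues $V_3$ by an element $f\in\Gamma_k\I(S)$. The same argument applied to $(N',L')$ shows that $(V_1,V_2,fV_3)$ is a trisection of $X'$. If we choose $D$ disjoint from $S$, then $f\in\Gamma_k\I$.
\end{proof}

\section{Nilpotent quotients of a trisection}\label{sec:nilpotent}

\subsection{Comparison of three Johnson-Levine homomorphisms}

Let $(V_1,V_2,V_3)$ be a trisection. We call a family of elements $d_i\in D_k(H/A_i)$, $i=1,2,3$, \emph{compatible} if $d_i$ and $d_j$ have the same image in $D_k\big(H/(A_i+A_j)\big)$ for all $i,j$. The images of an element of $D_k(H)$ are compatible. The converse is the algebraic step of our induction.

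\begin{proposition}\label{prop:lift}
Suppose that $A_1+A_2+A_3=H$. Then, for all $k\geq1$, every compatible family consists of the images of an element of $D_k(H)$.
\end{proposition}

The proof is given in subsection \ref{sub:lift}. Let $(V'_1,V'_2,V'_3)$ be a second trisection, with kernels $\A'_i$, and with the same Lagrangians $A_i$. Choose $h_i\in\mathcal M$ such that $h_i(\A_i)=\A'_i$. Every automorphism of $A_i$ is induced by a diffeomorphism of $V_i$, so we can assume that $h_i$ is the identity on $A_i$. In other words, $h_i\in J_1^{V_i}\C$.

\begin{lemma}\label{lem:compatible}
Let $M\in J_1\C$ be such that $M\circ h_i\in J_k^{V_i}\C$ for $i=1,2,3$. Then the elements $d_i=\tau_k^{V_i}(M\circ h_i)$ are compatible.
\end{lemma}

\begin{proof}
Fix $i\neq j$. As $H/(A_i+A_j)$ is dual to $A_i\cap A_j$, the image of $d_i$ in $D_k\big(H/(A_i+A_j)\big)$ is the map
$$A_i\cap A_j\longrightarrow\Lie_{k+1}\big(H/(A_i+A_j)\big)$$
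obtained from $d_i$ by restriction and projection.

By the theorems of Haken and Waldhausen \cite{Wal}, the Heegaard splitting $V'_i\cup V'_j$ is standard. Hence $A_i\cap A_j$ is generated by curves which bound disks in both $V'_i$ and $V'_j$, and any $a\in A_i\cap A_j$ has a lift $\alpha'\in\A'_i\cap\A'_j$. Then $h_i^{-1}(\alpha')\in\A_i$ also lifts $a$, so $d_i(a)$ is the class of $\rho_{k+1}(M)(\alpha')$ in the $(k+1)$-st lower central quotient of $\pi/\A_i$. The group $\pi/\A_i\A_j=\pi_1(V_i\cup V_j)$ is free, so its $(k+1)$-st lower central quotient is $\Lie_{k+1}\big(H/(A_i+A_j)\big)$. The projection of $d_i(a)$ is the class of $\rho_{k+1}(M)(\alpha')$ in this group. This description is symmetric in $i$ and $j$.
\end{proof}

\subsection{Classification of the pronilpotent completions}

\begin{theorem}\label{thm:nilpotent}
Let $(V_1,V_2,V_3)$ and $(V'_1,V'_2,V'_3)$ be trisections of the same type, of manifolds with trivial first homology and isomorphic intersection forms. Then there are $M_1,M_2,\ldots\in\C$ such that, for all $k\geq1$,
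\begin{enumerate}
\item[(i)] $\rho_k(M_{k+1})=\rho_k(M_k)$;
\item[(ii)] $\rho_k(M_k)$ maps the image of $\A'_i$ in $\pi/\Gamma_{k+1}\pi$ onto that of $\A_i$, for $i=1,2,3$.
\end{enumerate}
In particular, the two group trisections have isomorphic pronilpotent completions.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:symplectic} and the surjectivity of $\mathcal M\to\operatorname{Sp}(H)$, we may apply a mapping class to the second trisection so that both have the same Lagrangians. Choose the $h_i$ as above. We construct by induction $M_k\in J_1\C$ such that
\begin{equation}\label{eq:induction}
M_k\circ h_i\in J_k^{V_i}\C\qquad\text{for }i=1,2,3.
\end{equation}
Let $M_1$ be the trivial cobordism. Suppose that $M_k$ is constructed. By Lemma \ref{lem:compatible} and Proposition \ref{prop:lift}, the three elements $\tau_k^{V_i}(M_k\circ h_i)$ are the images of a single $t\in D_k(H)$. Theorem \ref{thm:GL} provides $U\in J_k\C$ with $\tau_k(U)=-t$. Set $M_{k+1}=U\circ M_k$, so that (i) holds. By Proposition \ref{prop:JL},
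$$\tau_k^{V_i}(M_{k+1}\circ h_i)=\tau_k^{V_i}(U)+\tau_k^{V_i}(M_k\circ h_i)=0,$$
which gives (\ref{eq:induction}) for $k+1$.

By (\ref{eq:induction}), the automorphism $\rho_k(M_k)$ maps the image of $\A'_i$ into that of $\A_i$. So it induces a surjection $\pi/\A'_i\Gamma_{k+1}\pi\to\pi/\A_i\Gamma_{k+1}\pi$. Both groups are free nilpotent of rank $g$ and class $k$, and such groups are Hopfian. Thus the surjection is injective, which is (ii).

Finally, by (i) the $\rho_k(M_k)$ define an automorphism of $\varprojlim\pi/\Gamma_{k+1}\pi$. It fixes $\partial\Sigma$ and it matches the closures of the kernels, so it induces an isomorphism of the completed group trisections.
\end{proof}

The smooth Poincar\'e conjecture is equivalent to the statement that every group trisection of type $(3n;n,n,n)$ of the trivial group is stably standard \cite{AGK}. Such a group trisection comes from a homotopy sphere, whence the following.

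\begin{corollary}
Every group trisection of type $(3n;n,n,n)$ of the trivial group has the same pronilpotent completion as the standard one.
\end{corollary}

\subsection{Proof of Proposition \ref{prop:lift}}\label{sub:lift}

A basis of a free abelian group $U$ splits $D_k(U)$ into \emph{multihomogeneous components}, according to the number of occurrences of each basis element. If a homomorphism kills a basis element $x$, then it kills every component in which $x$ occurs. If $U'$ is spanned by part of the basis, then $D_k(U/U')$ is identified with the sum of the components in which no basis element of $U'$ occurs.

Let $(d_1,d_2,d_3)$ be compatible. Since $A_1$, $A_2$ and $A_1+A_2$ are direct summands, $H$ has a basis such that $A_1$ and $A_2$ are spanned by subsets of it. Use this basis to regard $d_1$, $d_2$ and their common image $d_{12}\in D_k\big(H/(A_1+A_2)\big)$ as elements of $D_k(H)$. Then $d_1+d_2-d_{12}$ projects to $d_1$ and to $d_2$. After subtracting its three images from the family, we may assume that $d_1=0$ and $d_2=0$.

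Let $U=H/A_3$, and let $U_1,U_2$ be the images of $A_1,A_2$. They are direct summands and $U_1+U_2=U$. Choose a basis of $U$ such that $U_1$ and $U_2$ are spanned by subsets of it; each basis element then lies in $U_1$ or in $U_2$. By compatibility, $d_3$ vanishes in $D_k(U/U_1)$ and in $D_k(U/U_2)$.

Consider a non-zero component $d$ of $d_3$, and let $\mathcal B$ be the set of basis elements occurring in it. Then $\mathcal B$ meets both $U_1$ and $U_2$. It has at least two elements, because $\Lie_{k+1}(\Z)=0$. Since $\mathcal B\subseteq U_1\cup U_2$, we can find \emph{distinct} $x,y\in\mathcal B$ with $x\in U_1$ and $y\in U_2$. Choose a section $\sigma:U\to H$ such that $\sigma(x)\in A_1$ and $\sigma(y)\in A_2$. The element $\sigma_*(d)\in D_k(H)$ projects to $d$ in $D_k(U)$. It projects to zero in $D_k(H/A_1)$ because $x$ occurs in $d$, and to zero in $D_k(H/A_2)$ because $y$ does. The sum of these lifts over all the components of $d_3$ is the required element. \qed

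\section{Trisections and the lower central series of the Torelli group}\label{sec:torelli}

The corrections in the proof of Theorem \ref{thm:nilpotent} are homology cobordisms, which need not preserve the handlebodies or the $4$-manifold. We now carry out a geometric induction in which both $4$-manifolds are kept fixed.

\subsection{Gropes}

Let $F$ be a compact connected oriented surface of positive genus with one boundary component. Choose a basis of $H_1(F)$ made of simple closed curves $a_j,b_j$ which are disjoint, except that $a_j$ crosses $b_j$ once.

\begin{definition}
The manifold $F\times D^2$ is a \emph{thickened grope with one stage}. Its \emph{attaching circle} is $\partial F\times\{0\}$, with the product framing. Its \emph{tips} are the curves $a_j\times\{1\}\subseteq F\times\partial D^2$, framed by the surface $F\times\{1\}$. A thickened grope with $k+1$ stages is obtained from one with $k$ stages by attaching, along each framed tip, a thickened grope with one stage. Its tips are those of the new pieces.
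\end{definition}

The surfaces of the $k$ stages, joined by annuli, form a $2$-complex which is a \emph{grope of class $k+1$}. A \emph{grope cobordism} between two knots in a $3$-manifold is an embedded grope whose first surface has these two knots as its boundary.

\begin{theorem}[J. Conant, P. Teichner \cite{CT}]\label{thm:CT}
If two knots in a $3$-manifold are related by a grope cobordism of class $k+1$, then they are related by a finite sequence of surgeries along tree claspers with $k$ trivalent vertices.
\end{theorem}

In this correspondence, a new stage replaces a leaf by a trivalent vertex with two leaves. On links this is the Bing doubling of T. Cochran's antidifferentiation \cite{Coc}, which is the recursive step in \cite[Section 4.4]{Ver}.

\begin{lemma}\label{lem:grope}
Let $G$ be a thickened grope with $k$ stages, and let $w$ be a framed knot in the boundary of a $4$-manifold. Attaching $G$ along $w$ amounts to attaching $1$-handles, which turn $\nu w$ into $R=\nu w\,\#\,\partial G$, and then one $2$-handle along a framed knot $w'\subseteq R$. The pair $(R,w')$ depends only on $G$, and it is $Y_k$-equivalent to $(R,w)$.
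\end{lemma}

\begin{proof}
Write $D^2=[-1,1]^2$. By our choice of framings, $G=G_0\times[-1,1]$, where $G_0$ is the $3$-manifold obtained from the pieces $F\times[-1,1]$ by gluing each annulus $\partial F\times[-1,1]$ of an upper stage to a neighborhood of the corresponding tip. The tips of the handlebody $F\times[-1,1]$ have disjoint dual disks. It follows, by induction from the last stage down, that $G_0$ is a handlebody. Hence $G$ is a $1$-handlebody. Moreover, the attaching circle is isotopic in $\partial G$ to a knot $\gamma\subseteq G_0\times\{1\}$ which bounds an embedded grope of class $k+1$ there, and which is framed by the first surface of this grope.

Gluing two $4$-manifolds along solid tori in their boundaries is the same as taking their boundary connected sum and attaching a $2$-handle along the connected sum of the two framed cores. This gives the first assertion, with $w'=w\#\gamma$. The band sum of a framing annulus of $w$ with the grope bounded by $\gamma$ is a grope cobordism of class $k+1$ between $w$ and $w'$ in $R$. By Theorem \ref{thm:CT}, the two knots are $Y_k$-equivalent if we ignore framings.

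Let $\lambda\subseteq\partial R$ be the framed longitude of $\nu w$. The first surface of the grope cobordism shows that the framed longitude of $w'$ is homologous to $\lambda$ in $R\setminus w'$. Clasper surgery preserves this property. Since the meridian of $w$ has infinite order in $H_1(R\setminus w)$, the given framing of $w$ is the only one with this property. So the framings correspond.
\end{proof}

\subsection{Dual systems of spheres}

Let $W$ be a closed connected $4$-manifold with universal cover $\widetilde W$. Let $\s=s_1\sqcup\cdots\sqcup s_n$ and $\s'=s'_1\sqcup\cdots\sqcup s'_n$, with $n\geq1$, be two transverse families of disjoint embedded $2$-spheres with trivial normal bundles. We call them \emph{dual systems} if they have lifts to $\widetilde W$ such that, for $\gamma\in\pi_1(W)$, the intersection number $\widetilde s_i\cdot\gamma\widetilde s_j{}'$ is $1$ when $i=j$ and $\gamma=1$, and $0$ otherwise.

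\begin{lemma}\label{lem:dual}
Let $X$ and $X'$ be closed connected $4$-manifolds. Assume that
\begin{enumerate}
\item[(a)] they are smoothly $s$-cobordant, or
\item[(b)] $H_1(X)=H_1(X')=0$ and their intersection forms are isomorphic.
\end{enumerate}
Then there are dual systems $\s,\s'$ in some $W$ such that surgery along $\s$ gives $X$ and surgery along $\s'$ gives $X'$.
\end{lemma}

\begin{proof}
In case (a), the $s$-cobordism has a handle decomposition with only $2$- and $3$-handles whose boundary matrix over $\Z[\pi_1(X)]$ is the identity \cite[Section 7.1]{FQ}. Take for $W$ the middle level, for $\s$ the belt spheres of the $2$-handles, and for $\s'$ the attaching spheres of the $3$-handles.

In case (b) we adapt the argument of \cite{Wall2}. Perform surgery along $n$ circles which generate $\pi_1(X)$. The result $W$ is simply connected, and it contains spheres $s_i$ along which surgery gives back $X$. Each circle bounds a surface in $X$, which closes up to a class $e_i\in H_2(W)$ with $e_i\cdot s_j=\delta_{ij}$. The two framings of the circle give opposite parities to $e_i\cdot e_i$; choose the one for which it is even. After adding multiples of the $s_j$ to the $e_i$, we have $e_i\cdot e_j=0$ for all $i,j$. So the form of $W$ is the orthogonal sum of the form of $X$ and of the hyperbolic planes $\langle s_i,e_i\rangle$. Construct $W'$, $s'_i$ and $e'_i$ from $X'$ in the same way, with the same $n$.

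Adding a trivial circle adds a summand $S^2\times S^2$. After adding enough of them, $W$ and $W'$ are diffeomorphic, since they are simply connected with isomorphic forms \cite{Wall2}. We may also assume that $W$ is the connected sum of $S^2\times S^2$ and of a manifold with indefinite form. Then every isometry of $H_2(W)$ is induced by a diffeomorphism \cite{Wall1}. Hence some diffeomorphism $W'\to W$ sends the class of $s'_j$ to $e_j$ for all $j$. The image of $\s'$ is dual to $\s$.
\end{proof}

\subsection{Construction of the gropes}

The next statement is a variant of constructions in \cite[Chapters 2 and 3]{FQ}. We give a proof because we need neither caps nor any hypothesis on the fundamental group of the complement of the spheres.

\begin{proposition}\label{prop:gropes}
Let $\s,\s'$ be dual systems in $W$ and let $P_0=\nu(\s\cup\s')$. There is a framed link $w\subseteq\partial P_0$ with the following properties.
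\begin{enumerate}
\item[(i)] In the manifold obtained from $P_0$ by attaching $2$-handles along $w$, the family $\s'$ can be isotoped so that $s_i$ meets $s'_j$ transversely in $\delta_{ij}$ points.
\item[(ii)] For every $k\geq1$, there are disjoint thickened gropes with $k$ stages embedded in the exterior of $P_0$ and attached to $P_0$ along the components of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
All surfaces are compact, connected, oriented and generically immersed. We call a surface \emph{null} if it lifts to $\widetilde W$. We use two standard operations \cite[Chapter 1]{FQ}.

\emph{Tubing.} Let a surface $E$ meet a surface $F$ at $p$; we allow $E=F$. Let $T$ be a closed surface with trivial normal bundle which meets $F$ at $q$. Remove small disks from $E$ and $T$ at $p$ and $q$, and join their boundaries by the normal circle bundle of $F$ over an arc from $p$ to $q$. Orient $T$ so that the result is oriented. This removes the points $p$ and $q$ and does not change the normal Euler number of $E$. If $E$ and $T$ are null, so is the result.

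\emph{Boundary twisting.} If an arc of $\partial E$ lies on $F$, twisting $E$ once around this arc changes its relative normal Euler number by $\pm1$, with either sign possible. It creates one interior intersection point with $F$.

Let $C\subseteq W$ be a compact $4$-dimensional submanifold, with preimage $\widetilde C\subseteq\widetilde W$, and let $u=\bigcup u_i$ be a framed link in $\partial C$. We call $(C,u)$ \emph{admissible} if
\begin{enumerate}
\item[(1)] $H_1(\widetilde C)=0$;
\item[(2)] there are disjoint embedded null tori $T_i\subseteq\partial C$ such that $T_i$ meets $u$ transversely in a single point, which lies on $u_i$;
\item[(3)] each $u_i$ bounds a null immersed surface in $C$ over whose normal bundle the framing of $u_i$ extends.
\end{enumerate}

\textbf{Starting step.} By duality, all the points of $\s\cap\s'$, except one in each $s_i\cap s'_i$, can be grouped in pairs which lie on the same two spheres, have opposite signs, and carry the same element of $\pi_1(W)$.

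Take a parallel copy of $s'_i$. Remove its paired intersections with $\s$ by adding tubes along disjoint arcs in $\s$ which avoid $\s'$. We obtain an embedded oriented surface $s_i^*$ which meets $\s\cup\s'$ in a single point, on $s_i$. It is null because paired points carry the same group element. Its normal bundle is trivial because it is homologous to $s'_i$. Construct $s_i'^*$ symmetrically. Let $C_0$ be the exterior of $P_0$. The group $H_1(\widetilde C_0)$ is generated by meridians of lifts of the spheres, and these bound lifts of the punctured surfaces $s_i^*$ and $s_i'^*$. So $C_0$ satisfies (1).

Join the two points of each pair by an arc in $\s$ and an arc in $\s'$, so as to get disjoint Whitney circles. They are null-homotopic in $W$, hence they bound immersed disks. By boundary twisting, arrange that the Whitney framing extends over each disk. Then remove the interior intersections with $\s\cup\s'$ by tubing into parallel copies of the $s_i^*$ and $s_i'^*$. Taking $P_0$ thin enough, the resulting null surfaces meet it only in collars of their boundaries. Let $w$ be their intersection with $\partial P_0$, with the framing that they induce. Then (3) holds.

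The boundary of the plumbing $P_0$ consists of circle bundles over the punctured spheres, glued along one Clifford torus for each point of $\s\cap\s'$. These tori are null. A component of $w$ crosses once each of the two tori of its pair, and no other. Choosing one torus for each pair gives (2). Thus $(C_0,w)$ is admissible.

If $2$-handles are attached along $w$, their cores, extended by the collars, are disjoint embedded framed Whitney disks. The Whitney moves give (i).

\textbf{Embedding step.} Let $(C,u)$ be admissible, and let $F_i$ be surfaces as in (3). We may assume that they are products in a collar of $\partial C$. The copies of $T_i$ at different depths of the collar are disjoint and have trivial normal bundles. Each meets $\bigcup F_j$ in a single point, on $F_i$. For every double point of $\bigcup F_j$, choose one of the two sheets, say in $F_i$, and tube the other sheet into a new copy of $T_i$. Use disjoint arcs which avoid all the other intersection points. We obtain disjoint \emph{embedded} null surfaces, still denoted by $F_i$, over which the framing of $u$ extends. Add small trivial handles to make their genera positive, and put $F=\bigcup F_i$. The copies of $T_i$ which are close enough to $\partial C$ still meet $F$ in a single point.

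\textbf{Recursive step.} Choose curves $a_j,b_j$ on the components of $F$ as in the definition of a thickened grope. Since the $F_i$ are null, $a_j$ lifts to a loop in $\widetilde C$. By (1), it bounds a null immersed surface $E_j$ in $C$, which we may suppose normal to $F$ along its boundary. By boundary twisting, arrange that the vector field normal to $a_j$ in $F$ extends to a nowhere zero normal field of $E_j$. Then remove the interior intersections of $E_j$ with $F$ by tubing into copies of the $T_i$. The surfaces $E_j$ may intersect themselves and each other.

The trivializations of the normal bundle of $F$ which extend the framing of $u$ differ by maps $(F,\partial F)\to(S^1,1)$. Such maps can have arbitrary degrees on the $a_j$. So we can choose a thin neighborhood $F\times D^2$, compatible with the framing of $u$, which meets each $E_j$ exactly in $a_j\times[0,1]$.

Let $C_1$ be the closure of $C\setminus(F\times D^2)$, and let $u^1\subseteq\partial C_1$ be the link of the tips $a_j\times\{1\}$. We claim that $(C_1,u^1)$ is admissible. The group $H_1(\widetilde C_1)$ is generated by meridians of lifts of the $F_i$, and these bound lifts of punctured copies of the $T_i$. This gives (1). The tori $b_j\times\partial D^2$ give (2), and the surfaces $E_j\cap C_1$ give (3).

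Starting from $(C_0,w)$ and repeating the last two steps $k$ times proves (ii).
\end{proof}

\subsection{Relating smooth structures and the Torelli group}

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be closed connected oriented smooth $4$-manifolds. Assume that they are smoothly $s$-cobordant, or that they have trivial first homology and isomorphic intersection forms. Then, for every $k\geq1$, any trisection of $X$ and any trisection of $X'$ have stabilizations of the form
$$(V_1,V_2,V_3)\qquad\text{and}\qquad(V_1,V_2,fV_3)\qquad\text{with }f\in\Gamma_k\I.$$
In particular, $f$ belongs to the $k$-th term of the Johnson filtration.
\end{theorem}

\begin{proof}
Take $W,\s,\s'$ as in Lemma \ref{lem:dual}. Take $P_0$, $w$ and gropes with $k$ stages as in Proposition \ref{prop:gropes}. Join the components of $P_0$ by thin tubes disjoint from the gropes, to get a connected submanifold $P$. Let $C$ be its exterior and put $B=\partial P$. Denote by $Q$ and $Q'$ the results of surgery on $P$ along $\s$ and along $\s'$. Thus
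$$X=Q\cup_BC\qquad\text{and}\qquad X'=Q'\cup_BC.$$

The manifold $Q$ is a $2$-handlebody. Indeed, the surgery replaces $\nu\s$ by copies of $S^1\times B^3$. The rest of $P_0$ is the product of $D^2$ with the punctured spheres $\s'\setminus\nu\s$. It is attached along their boundaries, so it consists of $1$- and $2$-handles. The tubes are $1$-handles, and superfluous $0$-handles can be cancelled. Symmetrically, $Q'$ is a $2$-handlebody.

Let $Q_w$ and $Q'_w$ be obtained from $Q$ and $Q'$ by attaching $2$-handles along $w$. We claim that
\begin{equation}\label{eq:whitney}
Q_w\cong Q'_w\quad\text{by a diffeomorphism which is the identity on the boundary.}
\end{equation}
The traces of the two surgeries form a $5$-dimensional cobordism between $Q_w$ and $Q'_w$, which is a product along the boundary. It has $2$-handles with belt spheres $\s$ and $3$-handles with attaching spheres $\s'$. By Proposition \ref{prop:gropes}(i) these handles cancel, which proves (\ref{eq:whitney}).

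Next we build $C$ from $B$. First attach the gropes. By Lemma \ref{lem:grope}, they contribute $1$-handles, which turn $\nu w$ into a manifold $R$, and $2$-handles along a link $w'\subseteq R$. The remainder of $C$ is connected, so it consists of handles of index $1$, $2$ and $3$, and of one $4$-handle. Attach its $1$-handles away from $R$, and isotope the attaching link $L$ of its $2$-handles off the $2$-handles along $w'$.

Let $(N,K)$ and $(N',K')$ be the pairs of $Q$ and $Q'$. By general position, we may assume that $\nu w$, the feet of all the $1$-handles of $C$, and the link $L$ miss the belt circles of the $2$-handles of both $Q$ and $Q'$. Let $N^\sharp$ and $N'^\sharp$ be obtained from $N$ and $N'$ by the surgeries corresponding to the $1$-handles of $C$. Then
\begin{equation}\label{eq:presentations}
(N^\sharp,K\cup w'\cup L)\qquad\text{and}\qquad(N'^\sharp,K'\cup w'\cup L)
\end{equation}
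are presentations of $X$ and $X'$. Both contain the same submanifold $R$, disjoint from $K$ and from $K'$, with the same link $w'$ and the same tangle $L\cap R$.

By Lemma \ref{lem:grope}, there are $k$-twists in $R$ which turn $(R,w')$ into $(R,w)$, relative to $\partial R$. Isotope their surfaces off $L$, and perform the same twists in both presentations. They carry $L$ to one and the same link $L_0$. So the presentations (\ref{eq:presentations}) are $Y_k$-equivalent to
$$(N^\sharp,K\cup w\cup L_0)\qquad\text{and}\qquad(N'^\sharp,K'\cup w\cup L_0),$$
respectively. These are the pairs of two $2$-handlebodies $Z$ and $Z'$, which are obtained from $Q_w$ and $Q'_w$ by attaching the same $1$-handles and then the same $2$-handles along $L_0$. By (\ref{eq:whitney}), $Z$ and $Z'$ are diffeomorphic. Proposition \ref{prop:transfer} now gives trisections of $X$ and $X'$ which differ by an element $f\in\Gamma_k\I$.

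If we stabilize these two trisections in the same way, they still differ by $f$, extended by the identity. After enough stabilizations, they are stabilizations of the given trisections of $X$ and $X'$, by \cite{GK}.
\end{proof}

A regluing by the Torelli group does not change the three Lagrangians, so it preserves the form (\ref{eq:form}). Together with M. Freedman's classification \cite{Fre}, this gives the following.

\begin{corollary}
For closed connected oriented smooth $4$-manifolds $X$ and $X'$ with trivial first homology, the following are equivalent:
\begin{enumerate}
\item[(i)] their intersection forms are isomorphic;
\item[(ii)] they have trisections which differ by an element of $\I$;
\item[(iii)] for every $k$, they have trisections which differ by an element of $\Gamma_k\I$.
\end{enumerate}
If $X$ and $X'$ are simply connected, these conditions hold if and only if there is an orientation-preserving homeomorphism $X\to X'$.
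\end{corollary}

\begin{remark}
Some hypothesis beyond the intersection form is necessary in general. Since $\pi_1(X)=\pi/\A_1\A_2\A_3$, a regluing in the $k$-th term of the Johnson filtration preserves $\pi_1(X)/\Gamma_{k+1}\pi_1(X)$. Notice also that the genus in Theorem \ref{thm:main} is allowed to grow with $k$, unlike the genus in Theorem \ref{thm:nilpotent}.
\end{remark}

Finally, let $v$ be a diffeomorphism invariant of Heegaard triples with values in an abelian group. We say that $v$ is of \emph{finite type} if there is an integer $d$ with the following property: for every triple, the linear extension of $f\mapsto v(V_1,V_2,fV_3)$ to $\Z[\I]$ vanishes on the $(d+1)$-st power of the augmentation ideal. This power contains $f-1$ for every $f\in\Gamma_{d+1}\I$, so Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
Let $v$ be a finite type invariant of Heegaard triples whose value on a trisection depends only on the trisected manifold. Then $v$ takes the same value on any two smoothly $s$-cobordant closed $4$-manifolds. On closed $4$-manifolds with trivial first homology, it depends only on the intersection form.
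\end{corollary}

\end{document}
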